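# A Discrete Basis of Wormholes for the Mixmaster Universe

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that the wormhole wave functions span the Lorentzian Hilbert space of a non-separable gravitational model, the diagonal Bianchi IX spacetime, either in vacuo or minimally coupled to a massless scalar field. For each value of the scalar momentum we consider a family of exact wormhole solutions labelled by two integers. We show that their closed linear span is precisely the space of solutions that grow at most polynomially for large three-geometries. Their positive frequency parts are complete in the Klein-Gordon Hilbert space, for every admissible definition of frequency. In the presence of the scalar field we obtain an orthonormal basis of states that are exponentially damped at large volume and regular at zero volume. The proof uses the sum of the three areas of the model as a time variable, in terms of which the Wheeler-DeWitt equation contains a positive, monotonically decreasing operator. No truncation or semiclassical approximation is made.

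## 1 Introduction

Quantum wormholes describe closed universes attached to an asymptotically flat region of Euclidean spacetime [1]. Hawking and Page characterized them by two conditions on the solutions of the Wheeler-DeWitt equation: exponential damping when the three-geometry becomes large, and absence of singularities when it degenerates [2]. Calculations of their effects at low energies involve a sum over a complete set of such states [1,3], and so presuppose that they form a Hilbert space.

Mena Marugán [4] argued that this Hilbert space must be that of the Lorentzian theory. His general argument assumes that the observables act irreducibly and preserve the span of the wormholes. He proved the conclusion for a Friedmann-Robertson-Walker (FRW) spacetime with a minimally coupled massless scalar field, and later for a conformally coupled field and for the Kantowski-Sachs model [5], using the wave functions of [2,6]. An asymptotically anti-de Sitter FRW model was treated in [7]. In all these cases the Wheeler-DeWitt equation separates, and completeness is reduced to a problem in one variable.

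No such reduction is available in the Bianchi IX, or Mixmaster, model [8]. One wormhole solution is known in closed form for a particular factor ordering [9]. Bae [10] and Moncrief [11] obtained excited states, labelled by two integers, as formal series in Planck's constant. Marolf [12] found a countable set of damped states within a WKB approximation and built a Hilbert space from them. To our knowledge, the completeness of this discrete family has not been established.

We will prove it here. The argument is by duality. We show that a solution whose Klein-Gordon product with every wormhole vanishes cannot grow exponentially, and then that it carries no net flux. Both steps depend on a monotonicity property that becomes visible when one takes as time the mean of the wormhole and no-boundary Hamilton-Jacobi functions [9,13]. Our weighted estimates follow the methods of Kato and of Agmon and Nirenberg [14], and the use of a bounded monotone multiplier goes back to Kato and Lavine [15].

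In section 2 we quantize the model and state the results. Section 3 introduces the new time variable, and section 4 the wormhole solutions. The two steps of the duality argument occupy sections 5 and 6. We construct the bases in section 7 and conclude in section 8. Throughout, $C$ and $c$ are positive constants that may change from line to line.

## 2 Minisuperspace Model: Quantization

Let us write the three scale factors of the diagonal Bianchi IX metric as

$$a_i^2=\frac q3\,e^{b_i},\qquad b_{1,2}=\beta_+\pm\sqrt3\,\beta_-,\qquad b_3=-2\beta_+ ,\tag{1}$$

so that the volume is proportional to $q^{3/2}$. Consider wave functions that depend on the scalar field through $e^{i\Pi\phi}$, with $\Pi$ real. With the Laplace-Beltrami ordering and in suitable units, the Wheeler-DeWitt equation reads

$$\hat H\Psi\equiv(\partial^2-\Delta_\beta+\Pi^2+q^2W)\Psi=0,\qquad W=\frac13\sum_i(e^{2b_i}-2e^{-b_i})\ge-1,\tag{2}$$

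where $\partial=q\partial_q$ at fixed $\beta$. The vacuum model is the case $\Pi=0$, and freezing $\beta=0$ gives the equation studied in [4]. The operator $\hat H$ is symmetric for the measure $d\sigma=q^{-1}dq\,d^2\beta$. The Sobolev spaces $H^s(\mathbb R^3)$ will refer to the coordinates $(\ln q,\beta)$.

We need two other measures of the size of the universe,

$$T=a_1a_2+a_2a_3+a_3a_1,\qquad \tau=q^{3/2}\,T^{-1/2}.\tag{3}$$

The variable $\tau$ equals $q$ for isotropic metrics. For $a_1=a_2\gg a_3$ it is proportional to $a_1a_3$, the analogue of the Kantowski-Sachs scale factor of [5]. We have $\tau\le q\le T$, and $T\le q^3$ if $\tau\ge1$. The sets $\{\tau\ge1,\ T\le R\}$ are compact.

One can write $\ln\tau=\ln q-h(\beta)$, where $h$ has bounded derivatives and $|\nabla h|\le1/2$. The surfaces of constant $\tau$ are therefore uniformly spacelike Cauchy surfaces. If $a_1\ge a_2\ge a_3$, then

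$$q^2W=3\left[(a_1^2-a_2^2)^2+a_3^4-2a_3^2(a_1^2+a_2^2)\right],\qquad 9\le\frac{\tau^2}{a_1a_2a_3^2}\le27 .\tag{4}$$

The first expression is negative only if $a_1<a_2+a_3$, and it is then at least $-24a_1a_2a_3^2$. Hence $W_1(\beta)=4+q^2W/\tau^2\ge1$.

On a surface of constant $\tau$, with $\nabla$ tangent to it, the conserved Klein-Gordon product and the momentum are

$$\omega(u,v)=i\int d^2\beta\,(u^*\varpi_v-\varpi_u^*v),\qquad \varpi_v=(1-|\nabla h|^2)\,\partial v+\nabla h\cdot\nabla v .\tag{5}$$

Let $B$ be the Friedrichs extension of $-\Delta_\beta+W_1$, and let $\mathcal X^s$ be the space of data $(v,\varpi_v)$ for which $B^{s/2}v$ and $B^{(s-1)/2}\varpi_v$ are square integrable. The energy

$$\int d^2\beta\left[(1-|\nabla h|^2)|\partial v|^2+|\nabla v|^2+(\Pi^2+\tau^2W_1)|v|^2\right]\tag{6}$$

has a logarithmic $\partial$-derivative bounded in modulus by $2+C\tau$ on solutions of (2), and by $2$ on solutions of $(\hat H+4\tau^2)v_0=0$. Both equations are thus well posed in $\mathcal X^1$. They are well posed in $\mathcal X^0$ by duality with respect to $\omega$, and in $\mathcal X\equiv\mathcal X^{1/2}$ by interpolation [16].

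Fix a smooth step function $\zeta(\tau)$, equal to $0$ for $\tau\le2$ and to $1$ for $\tau\ge3$. The same interpolation shows that, for data in $\mathcal X$,

$$e^{-C\tau}\zeta v\in H^{1/2}(\mathbb R^3),\qquad \tau^{-C}\zeta v_0\in H^{1/2}(\mathbb R^3),\tag{7}$$

with continuous dependence on the data. Similar bounds hold on any finite range of $\tau$. We identify a solution with its data at $\tau=1$.

The Lorentzian reality conditions [17] for the anisotropies and their momenta on a slice select the Hilbert space $L^2(\mathbb R^2)$. One must still decide which element of this space represents the expanding part of a wave function, and we will allow every choice compatible with $\omega$. We call a *frequency splitting* any isomorphism $\Psi\mapsto(\Psi_+,\Psi_-)$ of $\mathcal X$ onto $L^2(\mathbb R^2)\oplus L^2(\mathbb R^2)$ such that

$$\omega(\Psi,\Psi)=\|\Psi_+\|^2-\|\Psi_-\|^2 .\tag{8}$$

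For instance, on any slice of constant $\tau$ one may take

$$\Psi_\pm=2^{-1/2}\left(\Omega^{1/2}\Psi\pm i\,\Omega^{-1/2}\varpi_\Psi\right),\tag{9}$$

where $\Omega\ge c$ is any self-adjoint operator with the domain of $B^{1/2}$. The physical states are the solutions in $\mathcal X$ with at most polynomial growth. Their space $\mathcal P$ and their inner product are defined by

$$\int_{\tau\ge1}q^{-k}|\Psi|^2d\sigma<\infty\ \text{ for some }k,\qquad \langle\Theta,\Psi\rangle_{\rm ph}=\int d^2\beta\,\Theta_+^*\Psi_+ .\tag{10}$$

We will prove the following statements.

**(i)** For every real $\Pi$ there are linearly independent smooth solutions $\Psi_{\bf n}\in\mathcal P$, labelled by pairs ${\bf n}=(n_1,n_2)$ of non-negative integers, such that $\sup_\beta|\Psi_{\bf n}|\le Cq^Ce^{-q}$ for $q\ge1$.

**(ii)** The closure in $\mathcal X$ of the span of the $\Psi_{\bf n}$ is exactly $\mathcal P$. For every frequency splitting, $\Psi\mapsto\Psi_+$ maps $\mathcal P$ one-to-one onto $L^2(\mathbb R^2)$, and $\|\Psi_+\|=\|\Psi_-\|$. Thus $\mathcal P$ is the whole Lorentzian Hilbert space, and the wormholes $\Psi_{\bf n}$ are complete in it.

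**(iii)** When all values of $\Pi$ are superposed, the Hilbert space has an orthonormal basis of smooth, bounded wave functions that are exponentially damped as $q\to\infty$ and tend to zero as $q\to0$.

Statement (ii) is the main result.

## 3 Change of Variables

Let $\theta_i=a_i\partial_{a_i}$, $s_1=a_1+a_2+a_3$, $s_3=a_1a_2a_3$ and $m^2=4\Pi^2/3$. Then

$$\tfrac43\hat H=-\Box+U+m^2,\qquad \Box=\sum_i\theta_i^2-2\sum_{i<j}\theta_i\theta_j,\qquad U=4s_1(s_1^3-4s_1T+8s_3).\tag{11}$$

The potential $U$ is the squared gradient, in the supermetric of $\Box$, of the wormhole action $I=\sum a_i^2$. The no-boundary action is $2T-I$. A direct calculation gives

$${\rm grad}\,T=-2s_3\sum_i\partial_{a_i},\qquad |{\rm grad}\,T|^2=-J,\qquad J\equiv4s_1s_3 .\tag{12}$$

The gradient flow of $T$ therefore translates the three scale factors by equal amounts. This suggests setting

$$a_i=t+x_i,\qquad \sum_ix_i=0,\qquad T=3t^2-\tfrac12|x|^2,\qquad I=T+\tfrac32|x|^2 ,\tag{13}$$

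and using $T$ and the point $x$ of a Euclidean plane as coordinates. A prime will denote $\partial_T$ at fixed $x$.

By (12), the supermetric has no cross terms in these coordinates. On covectors $k$ with $\sum k_i=0$ its inverse is

$$\gamma(k,k)=-\sum_{i<j}k_ik_j(a_i+a_j)^2,\qquad \det\gamma=J/3 .\tag{14}$$

The determinant follows from Heron's formula for the triangle with sides $a_i+a_j$. Let $\Gamma=J\gamma^{-1}$, which is $3\gamma$ rotated through a right angle. The measure $d\sigma$ is a constant multiple of $J^{-1}dT\,d^2x$, and (13) gives $U=-J+9\gamma(x,x)$. Consequently $\hat H=\frac34JL$, where

$$L=\partial_T^2+A(T)-1,\qquad A=D^\dagger G^{-1}D,\qquad Dw=(\nabla_xw,\,3xw,\,mw),\qquad G=\Gamma\oplus\Gamma\oplus J .\tag{15}$$

Notice that $A\ge0$ and that $D$ does not depend on $T$.

Let us show that $G$ increases with $T$. From (14), $\partial_t\gamma(k,k)=4\sum a_ik_i^2$. This form has eigenvalues $4(t\pm t_0)$, with $t_0=|x|/\sqrt6$, and eigenvectors independent of $t$. Since $t'=1/(6t)$,

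$$\Gamma'\ \text{has eigenvalues}\ 2(1\pm t_0/t),\qquad J'=2T+2s_3/t\in[2T,\,8T/3].\tag{16}$$

Here we have used $s_1T\ge9s_3$. The two eigenvalues of $\Gamma^{-1}\Gamma'$ have sum $J'/J$ and product $4T/(9t^2J)$. Both of them, and hence also $J'/J$, are at least $4T/(9t^2J')\ge1/(2T+|x|^2)$.

At $x=0$ one has $\Gamma=2T$, so both eigenvalues equal $1/T$. By homogeneity they are $T^{-1}(1+O(|x|/\sqrt T))$ for small $|x|/\sqrt T$. Combining the two estimates, there is a constant $C_0\ge1$ such that

$$G'\ge\lambda G,\qquad \lambda=(\sqrt T+C_0|x|)^{-2}.\tag{17}$$

Formulas (14) and (16) also show that $G'$ is diagonal in a frame independent of $T$, and that

$$\Gamma\le C(T+|x|^2),\qquad \Gamma'\ge\frac{T}{T+|x|^2},\qquad T|G''|+T^2|G'''|\le CG' .\tag{18}$$

For the last inequality one uses that $T\le3t^2$, that the $j$th derivative of $t_0/t$ is $O(t^{-2j})$, and that $J''=O(1)$ and $J'''=O(t^{-2})$.

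The potential term of $A$ satisfies

$$V\equiv9\,\Gamma^{-1}(x,x)=9+\frac{s_1(s_1^2-4T)}{s_3}\ge c\,\frac{|x|^2}{T}.\tag{19}$$

If $s_1^2\ge4T$ this follows from $s_1/s_3\ge9/T$. Otherwise $|x|^2\le T$, and it follows from (18).

Finally, (4) and the elementary inequalities between symmetric functions give

$$\tfrac43q^2\le J\le\tfrac43T^2,\qquad (\ln a_i)'=\frac1{2s_1a_i}\le\frac3\tau,\qquad (\ln\tau)'=\frac{2T}J-\frac1{2T}>0 .\tag{20}$$

So $\tau$ increases along $\partial_T$. On $\tau\ge1$, the components of $\partial_T$ in the coordinates $(\ln q,\beta)$ and the function $\tau'$ are bounded together with all their derivatives.

## 4 Wormhole Wave Functions

We begin with energy estimates on the surfaces of constant $q$. In this section norms are those of $L^2(d^2\beta)$. For a smooth, spatially compact solution of $\hat Hu=f$, let $u_j=\partial^ju$, $Z_j=(\partial+2)^ju$ and

$$\mathcal E_j=\|\partial u_j\|^2+\|\nabla u_j\|^2+\Pi^2\|u_j\|^2+Q_j,\qquad Q_j=q^2\|(W+2)^{1/2}Z_j\|^2 .\tag{21}$$

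Since $\partial^j(q^2Wu)=q^2WZ_j$, we have

$$\partial\mathcal E_j=2Q_j+2{\rm Re}\left[q^2(\partial Z_j-\partial u_j,(W+2)Z_j)+2q^2(\partial u_j,Z_j)+(\partial u_j,\partial^jf)\right].\tag{22}$$

The function $\partial Z_j-\partial u_j$ equals $2jZ_j$ plus a combination of the $Z_i$ with $i<j$. The first two terms of (22) therefore add up to at least $Q_j-C\sum_{i<j}Q_i$. The third is at most $2q\mathcal E_j$ in modulus. For a suitable positive combination $N_j^2$ of $\mathcal E_0,\dots,\mathcal E_j$ we obtain

$$e^qN_j(q)\le e^{q_1}N_j(q_1)+C\sum_{i\le j}\int_q^{q_1}\frac{ds}s\,e^s\|\partial^if(s)\|,\qquad 0<q<q_1 .\tag{23}$$

In the other direction, with $N_0^2=\mathcal E_0$,

$$\partial N_0\le(q+1)N_0+\|f\| .\tag{24}$$

For $j=0$ these estimates extend by density to all solutions of finite energy.

Pointwise bounds follow from Kato's inequality [18]. It gives $|u|\le(r-\Delta_\beta)^{-1}|(r-\Delta_\beta+q^2(W+1))u|$ for $r>0$, and hence

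$$\sup_\beta|u|\le Cr^{-1/2}\left(\|(\hat H-\Pi^2)u\|+\|\partial^2u\|+(r+q^2)\|u\|\right).\tag{25}$$

Let us now construct approximate solutions. For small $|x|/\sqrt T$, the functions $T\Gamma^{-1}$ and $J/T^2$ are analytic in $x/\sqrt T$. Thus

$$2TA\sim A_0+\sum_{j\ge1}T^{-j/2}A_j,\qquad A_0=-\Delta_x+9|x|^2,\tag{26}$$

where the $A_j$ are differential operators with polynomial coefficients. Let $\varphi_{\bf n}(x)$ be the normalized Hermite functions, with $A_0\varphi_{\bf n}=6(n+1)\varphi_{\bf n}$ and $n=n_1+n_2$. We set

$$u=\chi_0\,e^{-T}\sum_{j=0}^lT^{\alpha_n-j/2}P_j(\ln T,x),\qquad \alpha_n=\tfrac32(n+1),\qquad P_0=\varphi_{\bf n}.\tag{27}$$

Here $\chi_0$ is the product of a cut-off to $T\ge1$ and a cut-off to small values of $|x|/\sqrt T$.

At order $j$, the equation $Lu=0$ requires that $(A_0-6(n+1)+2j-4\partial_{\ln T})P_j$ be a known finite sum of Hermite functions, with coefficients polynomial in $\ln T$. Each Hermite component obeys a first-order equation with constant coefficients, and so has a polynomial solution. In the resonant cases we set the integration constant to zero. With this choice, $Lu$ and each of its derivatives is $O(T^{C-l/2}e^{-T-|x|^2})$, with an exponent $C$ independent of $l$.

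For large $l$, cut off $\hat Hu$ at a large value of $q$, and take the solution with this source that vanishes for still larger $q$. Since $T\ge q$, (23) shows that these solutions converge, as the cut-off is removed, to a function $E$ with $\hat HE=\hat Hu$. For $q\ge1$ we have

$$N_j[E]\le Cq^{C_j-l/2}e^{-q},\qquad N_j[\Psi_{\bf n}]\le Cq^Ce^{-q},\qquad \Psi_{\bf n}\equiv u-E .\tag{28}$$

The solution $\Psi_{\bf n}$ does not depend on $l$ when $l$ is large, because by (23) a solution with $e^qN_0\to0$ vanishes. The second bound therefore holds for every $j$, and $\Psi_{\bf n}$ is smooth by elliptic regularity in $\beta$. By (23), all the $N_j[\Psi_{\bf n}]$ stay bounded as $q\to0$. The construction is continuous in $\Pi$, and the bounds are locally uniform in it.

The energy density (6) of $\Psi_{\bf n}$ is integrable over $\tau\ge1$. It is then integrable on almost every slice, and hence $\Psi_{\bf n}\in\mathcal X^1\subset\mathcal X$. Estimate (25) gives the damping claimed in (i). Applied to $E$, it also shows that for bounded $x$, where $T-q$ is bounded,

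$$\Psi_{\bf n}=T^{3(n+1)/2}e^{-T}\left[\varphi_{\bf n}(x)+o(1)\right]\qquad(T\to\infty).\tag{29}$$

The $\Psi_{\bf n}$ are thus linearly independent, and (i) is proved. Near isotropy, the top-degree term of (29) reproduces the behaviour $q^{2n}\beta_+^{n_1}\beta_-^{n_2}e^{-I}$ found in [10], up to a power of $q$ common to all the states.

## 5 Growth for Large Three-Geometries

In this section and the next, $v\in\mathcal X$ is a solution with $\omega(\Psi_{\bf n},v)=0$ for all $\bf n$. Integrals written without a measure are taken with $dT\,d^2x$, and $\langle\cdot,\cdot\rangle$ is the corresponding product. We will show first that $v$ grows more slowly than any exponential of $T$.

Since $v$ need not have finite energy, we decompose it on $\tau\ge1$ as

$$v=v_0+v_1,\qquad(\hat H+4\tau^2)v_0=0,\qquad \hat Hv_1=4\tau^2v_0 .\tag{30}$$

Here $v_0$ has the data of $v$ at $\tau=1$, while $v_1$ has zero data and is extended by zero to $\tau<1$. By the polynomial bounds of section 2 and by (20), the source $F=Lv_1$ satisfies $\int T^{-C}|F|^2<\infty$. The function $v_1$ has finite energy and compact support on each surface of constant $T$. From (24), $N_0[v_1]\le Cqe^q$.

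Green's formula for $\Psi_{\bf n}$ and $v_0$ shows that $\int\Psi_{\bf n}^*\hat Hv_1\,d\sigma$ is proportional to $\omega(\Psi_{\bf n},v)$, so it vanishes. For large $l$, (28) allows us to move $\hat H$ from $v_1$ onto $E$. It follows that $\langle u,Lv_1\rangle=\langle Lu,v_1\rangle$. With products and norms now those of $L^2(d^2x)$, this means that

$$(u,v_1')-(u',v_1)=\int_T^\infty\left[(Lu,v_1)-(u,F)\right]dT .\tag{31}$$

Put $w=e^{-T}v_1$, so that $w''+2w'+Aw=e^{-T}F$. Since $A$ decreases, the quantity $\mathcal F=\|w'\|^2+(w,Aw)+{\rm Re}(w,w')+\|w\|^2$ obeys

$$\mathcal F'\le-3\|w'\|^2-(w,Aw)+Ce^{-T}\|F\|\,\mathcal F^{1/2}.\tag{32}$$

In particular $\mathcal F$ is bounded. Given $k$, the right-hand side of (31) is then $O(T^{-k})$ for large $l$. Inserting (27) on the left-hand side, we get

$$|(\varphi_{\bf n},w)|\le\|w'\|+o(1)\|w\|+O(T^{-k}).\tag{33}$$

On the other hand, (18) and (19) imply for $T\ge1$ that

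$$T(w,Aw)\ge c\int d^2x\left[\frac{|\nabla w|^2}{1+|x|^2}+|x|^2|w|^2\right].$$

The unit ball of this last form is precompact in $L^2(\mathbb R^2)$. There is thus an integer $n_0$, independent of $T$, such that

$$\|w\|^2\le\frac Tk(w,Aw)+\sum_{n\le n_0}|(\varphi_{\bf n},w)|^2 .$$

Together with (33), this gives $\mathcal F\le(4T/k)[3\|w'\|^2+(w,Aw)]+CT^{-2k}$ for large $T$. Substituting in (32), we find $\mathcal F=O(T^{-k/4})$. As $k$ is arbitrary,

$$\|v_1\|+\|v_1'\|=O(T^{-k}e^T)\quad\text{for every }k .\tag{34}$$

We will now prove that (34) excludes every positive exponential rate. This requires weights that interpolate between $e^{-\epsilon T}$ and $e^{-T}$ times a power of $T$.

Fix $0<\epsilon\le1/2$, and let $\kappa$ be a constant to be chosen below. Let $\vartheta(s)$ be a smooth step function that rises from $0$ at $s=1$ to $1$ at $s=2$. For $R\ge1$, define $\mu(T)=1-\epsilon^2$ on $T\le R$, and for larger $T$ by

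$$T\mu'=-\frac{\vartheta(T/R)\,\mu}{(1+\delta)^3},\qquad \delta=\kappa\sqrt\mu .\tag{35}$$

Then $T\mu$ is non-decreasing, $T\mu\ge\frac34\min(T,R)$, and $T|\mu'|+T^2|\mu''|\le C\mu$ uniformly in $R$. Moreover, $\mu$ decays at least like a power of $T$, and $T(\ln T\mu)'\le3\delta$ for $T\ge2R$. Hence $T\mu$ is bounded.

Let $\nu=\sqrt{1-\mu}\ge\epsilon$ and $\Phi=\int_0^T\nu\,dT$. We have $\Phi\ge\epsilon T$, with equality for $T\le R$, and $e^{-\Phi}\le C_RT^{C_R}e^{-T}$ for $T\ge1$. We also introduce

$$\rho=\frac1{(1+\delta)^2\,(T+C_0^2|x|^2/\delta)}\le\frac\lambda{1+\delta},\qquad \theta=\frac\delta{1+\delta},\qquad z=\frac{|x|^2}T .\tag{36}$$

Let $w$ now be any smooth function of compact support, and write $\xi=G^{-1}Dw=(\xi_1,\xi_2,\xi_3)$. For $L_\Phi=e^{-\Phi}Le^\Phi=\partial_T^2+2\nu\partial_T+\nu'+A-\mu$, integration by parts gives

$$\begin{aligned}{\rm Re}\langle L_\Phi w,2w'-\rho w\rangle=\int\Big[&\nu|2w'-\rho w|^2+\rho|w'|^2+(G'-\rho G)(\xi,\xi)\\&-{\rm Re}(w^*\xi_1\cdot\nabla\rho)+(\mu'+\rho\mu-e_0)|w|^2\Big],\end{aligned}\tag{37}$$

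where $e_0=\nu(\rho'+\rho^2)+2\nu'\rho+\nu''+\rho''/2$.

By (17) and (36), $G'-\rho G\ge\theta G'$. By (17) and (19), there is a constant $c_1>0$ such that

$$G'(\xi,\xi)\ge\Gamma'(\xi_1,\xi_1)+\frac{c_1z}{T(1+z)}|w|^2 .$$

The term $\theta\Gamma'(\xi_1,\xi_1)$ absorbs the term in $\nabla\rho$ at the cost of $e_1|w|^2$, where $e_1=(\Gamma')^{-1}(\nabla\rho,\nabla\rho)/(4\theta)$. Next, from (36),

$$T\rho\mu=\frac\mu{(1+\delta)^2}\left(1-\frac{C_0^2z}{\delta+C_0^2z}\right)\ge\frac\mu{(1+\delta)^2}-\frac{C_0^2\,\theta}{\kappa^2}\,\frac z{1+z}.$$

Choosing $\kappa^2=2C_0^2/c_1$ and using (35), we obtain

$$\mu'+\rho\mu+\frac{c_1\theta z}{T(1+z)}\ge c\,\mathcal G,\qquad \mathcal G\equiv\frac{\sqrt\mu}T\left(\mu+\frac z{1+z}\right).\tag{38}$$

It remains to bound the errors. We have $\rho\le C/[T(1+z/\delta)]$, $(1/\rho)'=1+O(\delta+z/\delta)$ and $|\nabla\rho|\le C\rho^2|x|/\delta$. With (18), these give

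$$\begin{aligned}&|\rho'+\rho^2|\le\frac C{T^2\delta}\left(\delta^2+\frac z{1+z}\right),\qquad |\nu'\rho|+|\nu''|\le\frac{C\mu}{T^2},\\&|\rho''|\le\frac C{T^3},\qquad e_1\le\frac C{T^3\delta^3}\,\frac z{1+z}.\end{aligned}\tag{39}$$

The constants may depend on $\epsilon$ but not on $R$. For $T\mu\ge1$, each of these expressions is at most $C\mathcal G/(T\mu)$. They are therefore absorbed by (38) if $T,R\ge T_0$, with $T_0$ large. The Cauchy-Schwarz inequality applied to (37) then yields

$$\int\left[|2w'-\rho w|^2+T^{-1}\mu^{3/2}|w|^2\right]\le C\int|L_\Phi w|^2\tag{40}$$

for $w$ supported in $T\ge T_0$, uniformly in $R\ge T_0$.

By mollification, (40) holds for compactly supported $w\in H^1$ with $L_\Phi w\in L^2$. We apply it to $e^{-\Phi}v_1$, cut off near $T_0$ and at a large value of $T$. For fixed $R$, (34) allows us to remove the second cut-off. The right-hand side is bounded independently of $R$, since $\Phi\ge\epsilon T$. Letting $R\to\infty$, we find $\int T^{-1}e^{-2\epsilon T}(|v_1|^2+|v_1'|^2)<\infty$ for every $\epsilon>0$.

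Let $H_T^s$ denote the Sobolev space in $T$ with values in $L^2(d^2x)$. By (7), (20) and interpolation, $e^{-\epsilon T}\zeta v_0\in H^{1/2}_T$. We conclude that

$$e^{-\epsilon T}\zeta v\in H_T^{1/2}\quad\text{for every }\epsilon>0 .\tag{41}$$

## 6 Vanishing of the Klein-Gordon Flux

We will deduce from (41) that $v\in\mathcal P$ and $\omega(v,v)=0$. The multiplier $\partial_T$ requires half a derivative more than $v$ possesses, so we replace it with a bounded one. For large $M$, and with $p=-i\partial_T$, define

$$\begin{aligned}Kw&=2i\arctan(p/M)\,w={\rm p.v.}\!\int_{\mathbb R}\frac{ds}s\,e^{-M|s|}w(T+s),\\ Sw&=(M+\partial_T)^{-1}w=\int_0^\infty ds\,e^{-Ms}w(T-s).\end{aligned}\tag{42}$$

Let $L_\epsilon=e^{-\epsilon T}Le^{\epsilon T}$, with $0<\epsilon\le1/2$. For the moment we take $w$ smooth and compactly supported in $\tau\ge2$. The operator $S$ preserves the condition $\tau\ge2$ on the support, by (20).

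Since $K$ is skew and commutes with $D$, we have, with $\xi=G^{-1}Dw$,

$$\begin{aligned}{\rm Re}\langle L_\epsilon w,Kw\rangle={}&4\epsilon\langle w,p\arctan(p/M)w\rangle\\&+\frac12\int d^2x\,dT_1\,dT_2\,e^{-M|T_1-T_2|}\,\xi(T_1)^*\bar G\,\xi(T_2).\end{aligned}\tag{43}$$

Here $\bar G$ is the mean of $G'$ between $T_1$ and $T_2$.

Substitute $\xi=(M+\partial_T)\eta$, where $\eta=S\xi$, and integrate by parts. The operator $(M-\partial_{T_1})(M-\partial_{T_2})$ turns the exponential into $2M$ times a Dirac delta. By (18), the terms in which $\bar G$ is differentiated have diagonal kernels bounded by $CMe^{(C-M)|T_1-T_2|}[G'(T_1)G'(T_2)]^{1/2}$. By Schur's test they contribute at most $CY$, where $Y=\int G'(\eta,\eta)$. For large $M$ we thus have

$$4\epsilon\langle w,p\arctan(p/M)w\rangle+\tfrac12MY\le{\rm Re}\langle L_\epsilon w,Kw\rangle .\tag{44}$$

Let us show that $Y$ controls the function $y=Sw$. This function satisfies

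$$y''+2\epsilon y'-(1-\epsilon^2)y+D^\dagger\eta=SL_\epsilon w,\qquad Dy=G\eta-S(G'\eta).\tag{45}$$

We pair the first equation with $-\rho_0y$, where $\rho_0=1/(T+|x|^2)\le1/2$. The first three terms give at least $\int\rho_0(|y'|^2+|y|^2/4)$. The fourth gives two contributions.

- The contribution $\int\rho_0\,\eta^*\!\cdot Dy$ is at most $CY$ in modulus. This follows from the second equation in (45), from $\rho_0G\le CG'$ and from Schur's test.
- The contribution $\int y\,\eta_1^*\cdot\nabla\rho_0$ is at most $CY+\int\rho_0|y|^2/8$ in modulus, because $|\nabla\rho_0|\le2\rho_0^{3/2}$ and $\Gamma'\ge\rho_0$.

To improve the weight at large $|x|$, we use the component $3xy=\Gamma\eta_2-S(\Gamma'\eta_2)$ of (45). We take its squared norm with the metric $\Gamma(T+1)^{-1}$, noting that $\Gamma(T+1)\ge\Gamma(T)$ and $\Gamma(T+1)\ge c\,\Gamma'(T)$. By (19), the left-hand side gives at least $c|x|^2|y|^2/T$. Multiplying by $\rho_0$ and integrating as before, we get $\int\rho_0|x|^2T^{-1}|y|^2\le CY$. Since $\rho_0(1+|x|^2/T)=1/T$, it follows from (44) that

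$$\int\left[\rho_0|y'|^2+T^{-1}|y|^2\right]\le C_M\left(|\langle L_\epsilon w,Kw\rangle|+|\langle L_\epsilon w,S^\dagger\rho_0Sw\rangle|\right).\tag{46}$$

We want to apply these estimates to $w_\epsilon=e^{-\epsilon T}\zeta v$. By (7), $\zeta v$ belongs to $\mathcal Y=e^{C\tau}H^{1/2}(\mathbb R^3)$. The distribution $f_0=\hat H(\zeta v)=[\hat H,\zeta]v$ lies in $H^{-1/2}(\mathbb R^3)$ and is supported in $2\le\tau\le3$. It is therefore a continuous functional on $\mathcal Y$.

Only the values of $Kw$ and $S^\dagger\rho_0Sw$ on $\tau\ge2$ matter. We may thus cut off the field $\partial_T$ smoothly in $\tau<2$, so that it vanishes for $\tau\le1$. By the remark after (20), the resulting field is skew-adjoint on $\mathcal Y$ up to a bounded operator. Its flow then differs from a unitary group by $O(|s|e^{C|s|})$. From (42) and the spectral theorem, $S$ and $S^\dagger$ are bounded on $\mathcal Y$ for large $M$, while $K$ is uniformly bounded and tends strongly to zero as $M\to\infty$. Multiplication by $\rho_0$ is bounded on the functions supported in $\tau\geq1$. Multiplication by $e^{-\epsilon T}$ is uniformly bounded on $\mathcal Y$ and tends strongly to the identity as $\epsilon\to0$.

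Let $\chi$ be a smooth function equal to $1$ on $(0,1]$ and to $0$ on $[2,\infty)$. Approximate $v$ in $\mathcal X$ by solutions with smooth, compactly supported data. This proves the estimates for $\chi(T/R)w_\epsilon$, with the term $Y$ omitted in (44). By (41), $[L_\epsilon,\chi(T/R)]w_\epsilon$ tends to zero in $H_T^{-1/2}$ as $R\to\infty$, and both multipliers are bounded on $H^{1/2}_T$. The estimates therefore hold for $w_\epsilon$ itself, with $\langle L_\epsilon w_\epsilon,g\rangle$ a constant multiple of $\int f_0^*e^{-\epsilon T}g\,d\sigma$. In particular, the right-hand side of (46) is bounded as $\epsilon\to0$.

Writing $y_0=S(\zeta v)$, we obtain from Fatou's lemma and from (44)

$$\int\left[\rho_0|y_0'|^2+T^{-1}|y_0|^2\right]<\infty,\qquad \lim_{M\to\infty}\limsup_{\epsilon\to0}\ \epsilon\langle w_\epsilon,p\arctan(p/M)w_\epsilon\rangle=0 .\tag{47}$$

Now $\zeta v=My_0+y_0'$, and on $\tau\ge1$ the weight $\rho_0J$ is bounded below by a negative power of $q$. The first statement in (47) thus shows that $v\in\mathcal P$.

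Finally, ${\rm Im}\langle w_\epsilon,L_\epsilon w_\epsilon\rangle=2\epsilon\langle w_\epsilon,pw_\epsilon\rangle$. As $\epsilon\to0$, the left-hand side tends to a non-zero multiple of ${\rm Im}\int\zeta v^*f_0\,d\sigma=-\omega(v,v)/2$. Using $|p|\le(4/\pi)\,p\arctan(p/M)+2M^3/(p^2+M^2)$, we find

$$|\omega(v,v)|\le C\limsup_{\epsilon\to0}\ \epsilon\left[\langle w_\epsilon,p\arctan(p/M)w_\epsilon\rangle+M^3\!\int|Sw_\epsilon|^2\right],\tag{48}$$

with $C$ independent of $M$. Since $Sw_\epsilon=(1+\epsilon S)e^{-\epsilon T}y_0$, the last term is at most $4M^3\epsilon\int e^{-2\epsilon T}|y_0|^2$. It tends to zero with $\epsilon$, by (47) and dominated convergence. Letting $M\to\infty$, we conclude that $\omega(v,v)=0$.

## 7 Bases of Normalizable Wormholes

Let $\mathcal W$ be the closed span of the $\Psi_{\bf n}$ in $\mathcal X$, and let $\perp$ denote orthogonality with respect to $\omega$. We have shown that $\mathcal W^\perp\subset\mathcal P$ and, by polarization, that $\omega$ vanishes identically on $\mathcal W^\perp$.

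Conversely, for any solution $v\in\mathcal X$ and any $R\ge1$, Green's formula gives

$$|\omega(\Psi_{\bf n},v)|=\left|\int\left([\hat H,\chi(\tau/R)]\Psi_{\bf n}\right)^*v\,d\sigma\right| .\tag{49}$$

If $v\in\mathcal P$, the right-hand side tends to zero as $R\to\infty$, by (28). Hence $\mathcal P=\mathcal W^\perp$. In particular $\mathcal P$ is closed, and so it contains $\mathcal W$. Since $\omega$ identifies $\mathcal X$ with its dual, $\mathcal W^{\perp\perp}=\mathcal W$, and

$$\mathcal W\subset\mathcal P\subset\mathcal P^\perp=\mathcal W^{\perp\perp}=\mathcal W .\tag{50}$$

Thus $\mathcal P=\mathcal W=\mathcal P^\perp$.

Take now any frequency splitting. By (8), $\|\Psi_+\|=\|\Psi_-\|$ on $\mathcal P$, so the map $\Psi\mapsto\Psi_+$ is injective and has closed range. If $f$ is orthogonal to this range, the solution with parts $(f,0)$ lies in $\mathcal P^\perp=\mathcal P$. Its two parts then have equal norms, and $f=0$. This proves (ii).

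Applying the Gram-Schmidt procedure to the $\Psi_{\bf n}$ in order of increasing $n$, we obtain an orthonormal basis whose elements are finite combinations of wormholes. The operators that multiply these elements by $n_1$ and by $n_2$ form a complete set of compatible observables at fixed $\Pi$. By (29), their sum fixes the power of $T$ that accompanies the exponential damping.

Let us finally superpose the values of $\Pi$, keeping the splitting fixed. The Hilbert space is the direct integral of the spaces $\mathcal P$, with any continuous positive weight on $\Pi\ne0$. Consider the states

$$\Psi(q,\beta,\phi)=\int d\Pi\,g(\Pi)\,e^{i\Pi\phi}\,\Psi_{\bf n}(q,\beta;\Pi),\tag{51}$$

where $g$ is smooth and has compact support in $\Pi>0$ or in $\Pi<0$. A state orthogonal to all of them is orthogonal to every $\Psi_{\bf n}$ for almost every $\Pi$, and so vanishes by (ii). The states (51) are therefore complete.

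These states are smooth and exponentially damped, uniformly in $\beta$ and $\phi$. Since $\Pi$ stays away from zero, the bounds on $N_j$ show that $\Psi$, $\partial\Psi$, $\partial^2\Psi$ and $\partial_\phi^2\Psi$ are bounded in $L^2(d^2\beta)$ for $q\le1$. By (25), $\Psi$ is bounded.

To find the limit at zero volume, write $\psi_i=\Psi_{\bf n}(\Pi_i)$. For any $q_0>0$,

$$\int_{q_0}^\infty\frac{dq}q\,(\psi_1,\psi_2)=\frac{(\psi_1,\partial\psi_2)-(\partial\psi_1,\psi_2)}{\Pi_2^2-\Pi_1^2}\bigg|_{q_0}.\tag{52}$$

The Hilbert transform in the variable $\Pi^2$ is bounded on $L^2$, and the boundary values in (52) are bounded uniformly in $q_0$. Hence $\int|\Psi|^2d\sigma<\infty$ for each $\phi$. Because $\|\partial\Psi\|$ is bounded, it follows that $\|\Psi\|\to0$ as $q\to0$. Taking $r$ large in (25), we get $\sup_\beta|\Psi|\to0$.

The states (51) therefore satisfy both of the Hawking-Page conditions. Orthonormalizing a countable complete family of them proves (iii).

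## 8 Conclusions

We have shown that the identification of the space of wormholes with the Lorentzian Hilbert space, proposed in [4], holds in the Mixmaster universe. A single discrete family of wormholes, selected only by its behaviour for large and nearly isotropic geometries, spans all the physical states. The proof assumes neither irreducibility nor invariance under the observables, and it does not require solving the Wheeler-DeWitt equation explicitly.

The growth condition in (10) can be relaxed considerably. By (49), any solution in $\mathcal X$ with $\int_{\tau\ge1}e^{-2aq}|\Psi|^2d\sigma<\infty$ for some $a<1$ belongs to $\mathcal W^\perp=\mathcal P$. A solution is thus either a limit of superpositions of wormholes, or it grows at the full exponential rate. The equality of the expanding and contracting norms is the quantum counterpart of the recollapse theorem of Lin and Wald [19].

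Let us finally note the limits of the result. We have used the Laplace-Beltrami ordering, and regularity at zero volume has been proved only in the presence of the scalar field. Our inner products are the Klein-Gordon ones, for an arbitrary frequency splitting on a slice of constant $\tau$, and they all give equivalent norms on $\mathcal P$. We have not compared them with the products defined by group averaging [12] or by the limit $q\to0$ [20]. By (ii), the wormholes are complete for any such product that is continuous on $\mathcal P$ and in whose Hilbert space $\mathcal P$ is dense.
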